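\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\sd}{\mathcal D}
\newcommand{\cc}{\mathcal C}
\newcommand{\E}{\mathcal E^{\imath}}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\pp}{\mathbf p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
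\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[The Kauffman skein algebra and an elliptic $\imath$Hall algebra]{The Kauffman skein algebra of the torus and the $\imath$Hall algebra of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Morton--Pokorny--Samuelson presentation of the Kauffman skein algebra of the torus to a flat two-parameter family of algebras with $SL_2(\Z)$ symmetry. The family also contains the spherical Hall algebra of the $1$-periodic derived category of every elliptic curve over a finite field, so it is a type $BCD$ counterpart of the elliptic Hall algebra. It has a form over Laurent polynomials, and we obtain a presentation of the skein algebra over every commutative $\Q$-algebra, in particular at roots of unity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a commutative ring with units $s,v$ and an element $\delta$ such that $(s-s^{-1})(\delta-1)=v^{-1}-v$. The \emph{Kauffman skein} of an oriented 3-manifold is the $K$-module spanned by framed unoriented links, including the empty link, subject to three local rules. Crossings satisfy $L_+-L_-=(s-s^{-1})(L_0-L_\infty)$, a positive curl contributes a factor $v^{-1}$, and a trivial circle contributes a factor $\delta$. For the thickened torus, stacking makes this module an algebra $\sd_K$. We write $\sd$ when $K=\Q(s,v)$.

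Put $\{n\}=s^n-s^{-n}$ and $[n]=\{n\}/\{1\}$. For nonzero $\xx,\yy\in\Z^2$, let $d(\xx,\yy)$ be their determinant and $d(\xx)$ the gcd of the entries of $\xx$. Three skein algebras of the torus have been described in earlier work.

\begin{theoremintro}\label{thm:past}
The following hold for generic parameters.
\begin{enumerate}
\item Setting $t=q$ in the spherical double affine Hecke algebra of $\mathfrak{sl}_2$ gives the Kauffman bracket skein algebra \cite{FG00}.
\item Setting $t=q$ in the elliptic Hall algebra of \cite{BS12} gives the Homflypt skein algebra \cite{MS17}.
\item The algebra $\sd$ is presented by generators $D_\xx=D_{-\xx}$ and relations
\begin{equation}\label{eq:mps}
[D_\xx,D_\yy]=\{d(\xx,\yy)\}(D_{\xx+\yy}-D_{\xx-\yy})
\end{equation}
\cite[Thm.\ 2]{MPS}.
\end{enumerate}
\end{theoremintro}

The third statement has no two-parameter algebra behind it. Morton, Pokorny and Samuelson asked whether one exists, and whether it has an interpretation through Hall algebras, among other possibilities \cite[Question 1.2]{MPS}. They pointed out a difficulty: $\sd$ is graded by $(\Z/2)^2$ rather than by $\Z^2$. This is, however, exactly the grading carried by the Hall algebra of a category in which every object is isomorphic to its shift. We show that for an elliptic curve $X$ the $1$-periodic category $D^b(\mathrm{Coh}\,X)/[1]$ supplies the missing algebra.

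\begin{theoremintro}[see Theorems \ref{thm:pbw}, \ref{thm:integral} and \ref{thm:skein}]\label{thm:main}
Let $\E$ be the algebra with generators $u_\xx=u_{-\xx}$ and relations \eqref{R1}--\eqref{R3}. It is defined over a localization of $R_0=\Q[s^{\pm1},t^{\pm1}]$, and $SL_2(\Z)$ acts on it by permuting the generators.
\begin{enumerate}
\item The ordered monomials in the $u_\xx$ are a basis of $\E$. The ordered monomials in the modified generators $w_\xx$ of \eqref{eq:theta} are a basis of an $R_0$-form $\E_0$ of $\E$.
\item If $s^2$ and $t^{-2}$ are specialized to the Frobenius eigenvalues of an elliptic curve $X$ over a finite field, then $\E$ becomes the spherical Hall algebra of $D^b(\mathrm{Coh}\,X)/[1]$.
\item If $K$ is any $\Q$-algebra as above, then the specialization $t=s$ gives an isomorphism $\E_0\otimes_{R_0}K\cong\sd_K$.
\end{enumerate}
\end{theoremintro}

For $K=\Q(s,v)$, the last part recovers the presentation \eqref{eq:mps}. The elements $D_\xx$ have quantum integers in their denominators, so for other rings the presentation has to be changed.

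\begin{theoremintro}[see Theorem \ref{thm:skein}]\label{thm:rings}
For every $K$, the module $\sd_K$ is free, with a basis of ordered products of knots indexed by $(\Z^2\setminus 0)/\pm$. If $K$ is a $\Q$-algebra, then $\sd_K$ is presented by generators $Y_\xx=Y_{-\xx}$, which commute when their indices are parallel and otherwise satisfy
\begin{equation}\label{eq:Y}
[Y_\xx,Y_\yy]=[d(\xx)][d(\yy)]\left(\frac{\{d(\xx,\yy)\}}{[d(\xx+\yy)]}Y_{\xx+\yy}-\frac{\{d(\xx,\yy)\}}{[d(\xx-\yy)]}Y_{\xx-\yy}\right).
\end{equation}
\end{theoremintro}

The two fractions are Laurent polynomials in $s$, because $d(\xx\pm\yy)$ divides $d(\xx,\yy)$. The following is then immediate.

\begin{corollary}
Over every $\Q$-algebra $K$, the skein algebra $\sd_K$ is the enveloping algebra of a Lie algebra. If $[m]=0$ in $K$, the $Y_\xx$ with $\xx\in m\Z^2$ generate a central polynomial subalgebra.
\end{corollary}

Our strategy follows Burban and Schiffmann \cite{BS12}. We compute with sheaves of rank at most two, using zeta functions as in \cite{Kap97}, move the resulting identities by Fourier--Mukai transforms, and then vary the curve. The Hall algebra we use is a central quotient of the $\imath$Hall algebra described by Lu, Ruan and Wang \cite{LRW}, who treated the projective line and proposed the elliptic case for further study. Hall algebras of odd periodic categories were introduced in \cite{XC13}, and other connections between Hall algebras and skein relations appear in \cite{CS20,Hai21}.

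The main difficulty is to show that our relations suffice to reorder every product. As in \cite{BS12,MS17,MPS}, we split a vector as $\xx=\va+\vb$ and use induction on a determinant. Here, though, commutators are nonlinear and there is no $\Z^2$-grading, so the convex paths of \cite{BS12} are not available. We replace them by centrally symmetric polygons.

From \cite{MPS} we use the construction of the $D_\xx$ and the fact that they satisfy \eqref{eq:mps}. We do not use the completeness of these relations. In the arXiv version, whose numbering we follow, completeness rests on a basis theorem that is stated without proof. Basis theorems of this kind were proved by Przytycki \cite{Prz92} for the Homflypt skein and by Lieberum \cite{Lie02} for the Kauffman skein of a surface with boundary. Theorem \ref{thm:rings} includes a proof for the closed torus.

We leave the following open.
\begin{question}
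Is $\E$ a stable limit of spherical double affine Hecke algebras of type $BCD$, in the way that \cite{SV11} describes for type $A$? Does $\sd_K$ have a presentation as explicit as \eqref{eq:Y} in positive characteristic?
\end{question}

Section \ref{sec:hall} defines $\E$ and the Hall algebra. In Section \ref{sec:all} we deduce the first two parts of Theorem \ref{thm:main} from two families of Hall algebra identities, which are established in Sections \ref{sec:perp} and \ref{sec:angled}. Section \ref{sec:skein} treats the skein algebra, using a spanning set constructed in the Appendix.

\section{The Hall algebra and polygons}\label{sec:hall}
In this section we introduce the two algebras to be compared. We also attach polygons to words and to sheaves, and use them to prove a triangularity statement in the Hall algebra.

\subsection{Notation and definitions}
Put $(q_1,q_2,q_3)=(s^2,t^{-2},t^2s^{-2})$, so that $q_1q_2q_3=1$, and let
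\[
\epsilon_k=(t^k-t^{-k})\big((s/t)^k-(t/s)^k\big),\qquad
\kappa_k=\prod_{i=1}^3(1-q_i^k)=-\{k\}\epsilon_k.
\]
We abbreviate $\epsilon=\epsilon_1$ and $\kappa=\kappa_1$. Our base ring $R$ is obtained from $R_0$ by inverting the Laurent polynomials $\{k\}$ and $\epsilon_k/\epsilon$ for all $k\geq1$. We do not invert $\epsilon$, so we may set $t=s$.

Define $\eta_i\in R_0$, with $\eta_i=0$ for $i<0$, by
\[
g(z)=\prod_{i=1}^3(1-z/q_i),\qquad \sum_i\eta_iz^i=1/g(z).
\]
For $n\geq 1$ and $1\leq j\leq n/2$, set
\[
\alpha_n=\begin{cases}\eta_m-\eta_{m-2}&n=2m+1,\\ \eta_{m-1}-\eta_{m-2}&n=2m,\end{cases}
\qquad
\beta_{n,j}=\begin{cases}\eta_{j-1}+\eta_{j-2}&j<n/2,\\ \eta_{j-2}&j=n/2.\end{cases}
\]
Given a primitive vector $\xx$ and commuting elements $u_{k\xx}$, define
\begin{equation}\label{eq:theta}
\sum_{k\geq0}\theta_{k\xx}z^k=\exp\Big(\sum_{k\geq1}\frac{\epsilon_k}{k}u_{k\xx}z^k\Big),\qquad w_{k\xx}=\theta_{k\xx}/\epsilon\quad(k\geq1).
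\end{equation}
Thus $\theta_0=1$. The division is performed on coefficients, and $w_{k\xx}$ is a polynomial over $R$ in $u_\xx,\dots,u_{k\xx}$ in which the coefficient of $u_{k\xx}$ is the unit $\epsilon_k/(k\epsilon)$.

\begin{definition}
The $R$-algebra $\E$ has generators $u_\xx=u_{-\xx}$ for $\xx\in\Z^2\setminus0$. Its relations are
\begin{equation}\label{R1}
[u_\xx,u_\yy]=0\qquad\text{if }d(\xx,\yy)=0,
\end{equation}
and, whenever $d(\xx,\yy)=1$ and $n\geq1$,
\begin{align}
[u_\xx,u_{n\yy}]&=\{n\}(u_{\xx+n\yy}-u_{\xx-n\yy}),\label{R2}\\
[u_\xx,u_{\xx+n\yy}]&=\{1\}(\alpha_nw_{2\xx+n\yy}-w_{n\yy})\label{R3}\\
&\quad+\{1\}\sum_{1\leq j\leq n/2}\beta_{n,j}\big(\epsilon\,u_{\xx+j\yy}u_{\xx+(n-j)\yy}+\{1\}\theta_{(n-2j)\yy}\big).\notag
\end{align}
\end{definition}

A \emph{word} is a finite sequence $\pp=(\xx_1,\dots,\xx_r)$, possibly empty, of nonzero vectors taken up to sign. It is \emph{ordered} if its letters are sorted first by slope in $\Q\cup\{\infty\}$ and then by gcd. We write $u_\pp=u_{\xx_1}\cdots u_{\xx_r}$, and similarly for other families of elements. The \emph{polygon} of $\pp$ is the Minkowski sum of segments
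\[
Z(\pp)=[-\xx_1,\xx_1]+\dots+[-\xx_r,\xx_r]\subset\mathbb R^2.
\]
It records, for each slope, the sum of the gcds of the letters of that slope. Hence the ordered $u_\pp$ with a given polygon and the ordered $w_\pp$ with that polygon are related by an invertible matrix over $R$. We will often use that adding a fixed polygon preserves strict inclusions of convex polygons.

\subsection{The $1$-periodic Hall algebra}
Let $X$ be an elliptic curve over $\F_q$ with $N$ rational points. A \emph{Frobenius point} for $X$ is a pair $(s,t)\in(\C^\times)^2$ with
\[
q_1q_2=q,\qquad q_1+q_2=q+1-N.
\]
Fix one, and put $\nu=s/t$, so that $\nu^2=q$. Hasse's bound gives $|s|=|t|^{-1}=q^{1/4}$. We therefore have an evaluation map $R\to\C$, under which no $\epsilon_k$ vanishes.

The \emph{class} of a coherent sheaf is the vector (rank, degree). We recall three facts from \cite[\S1]{BS12}.
\begin{itemize}
\item Indecomposable sheaves are semistable, and the semistable sheaves of each slope form an abelian category. For slope $\infty$ these are the torsion sheaves.
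\item Let $h(A,B)=\dim\Hom(A,B)+\dim\Ext^1(A,B)$. This is symmetric by Serre duality. It equals $|d(\xx,\yy)|$ for semistable sheaves of nonparallel classes $\xx,\yy$.
\item Each $\gamma\in SL_2(\Z)$ is induced by a Fourier--Mukai autoequivalence of $D^b(\mathrm{Coh}\,X)$. Up to a shift, it restricts to an equivalence between the categories of semistable sheaves in the directions $\xx$ and $\gamma\xx$.
\end{itemize}

Let $\phi=(f,\xi)\in\Hom(A,B)\oplus\Ext^1(A,B)$, and represent $\xi$ by an extension $0\to B\to E\xrightarrow{\pi}A\to0$. Put $M_\phi=\pi^{-1}(\ker f)/f(A)$.

\begin{definition}
The Hall algebra $\HH_X$ has a $\C$-basis of isomorphism classes $[M]$ of coherent sheaves, and product
\begin{equation}\label{eq:product}
[A][B]=\nu^{-h(A,B)}\sum_\phi[M_\phi].
\end{equation}
\end{definition}

This is the $\imath$Hall algebra of $\mathrm{Coh}\,X$ from \cite[\S2.4]{LRW}, with the central classes of acyclic complexes set equal to $1$. Indeed, the pairs $\phi$ parametrize the extensions of $A$ by $B$ as $1$-periodic complexes, and $M_\phi$ is the cohomology of the middle term. In particular $\HH_X$ is associative. It is graded by class modulo $2$. Either sign of $\nu$ is allowed, since changing the sign twists the product by a bicharacter of this grading.

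For a sheaf $M$, let $Z(M)$ be the polygon of the word formed by the classes of its indecomposable summands.

\begin{lemma}\label{lem:cone}
The product \eqref{eq:product} has the following properties.
\begin{enumerate}
\item A Fourier--Mukai autoequivalence $\Psi$ induces an automorphism of $\HH_X$, given by $[M]\mapsto[\bigoplus_iH^i(\Psi M)]$.
\item We have $Z(M_\phi)\subset Z(A)+Z(B)$. The inclusion is strict if $\phi\neq0$ and no indecomposable summand of $A$ has the same slope as one of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a bounded complex $E$, put $\tilde E=\bigoplus_{i\in\Z}E[i]$ in the derived category of quasicoherent sheaves. Every object of this category is the sum of its shifted cohomology sheaves, because $X$ is a smooth curve. The pairs $\phi$ are the elements of $\Hom(A,\tilde B)$, and the shifts of $\phi$ assemble to a map $\tilde\phi:\tilde A\to\tilde B$.

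We claim that the cone of $\tilde\phi$ is $\tilde M_\phi$. Take an injective resolution $B\hookrightarrow I^0\xrightarrow{\partial}I^1$ with $\partial$ surjective, and represent $\xi$ by $e:A\to I^1$. The cone has $A\oplus I^0\oplus I^1$ in each degree, with differential $(a,b,c)\mapsto(0,\pm fa,\pm ea\pm\partial b)$. Its cohomology in each degree is
\[
\{(a,b):fa=0,\ ea=\pm\partial b\}/f(A)\cong M_\phi,
\]
as claimed. Since $\Psi$ commutes with shifts, direct sums and cones, (1) follows.

For any coherent sheaf $S$, applying $\Hom(S,-)$ to the triangle of $\tilde\phi$ gives
\begin{equation}\label{eq:subadd}
h(S,M_\phi)\leq h(S,A)+h(S,B),
\end{equation}
with strict inequality if $\tilde\phi$ is nonzero on $\Hom(S,\tilde A)$. If $S$ is semistable of class $\vc$ and its slope does not occur in $M$, then $h(S,M)$ is the maximum of $d(\vc,-)$ on $Z(M)$. So \eqref{eq:subadd} compares support functions in a dense set of directions, which proves the inclusion.

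For strictness, choose a nonzero component of $\phi$ between indecomposable summands $A'$ and $B'$. After applying an autoequivalence, we may assume that $B'$ is torsion. Then $A'$ is locally free, and the component is a map of sheaves. It is nonzero on $\Hom(S,A')$ for every line bundle $S$ of sufficiently negative degree, so \eqref{eq:subadd} is strict for these $S$.
\end{proof}

\subsection{The spherical subalgebra}
Call a semistable sheaf \emph{cyclic} if its socle, in the category of its slope, has no repeated simple summand. The cyclic torsion sheaves are the structure sheaves $\OO_\Delta$ of effective divisors. Put
\[
\bar\theta_\xx=\nu^{-d(\xx)}\sum_{M\text{ cyclic of class }\pm\xx}[M],\qquad\bar\theta_0=1.
\]
The \emph{spherical Hall algebra} is the subalgebra of $\HH_X$ generated by these elements. The automorphism attached to $\gamma\in SL_2(\Z)$ sends $\bar\theta_\xx$ to $\bar\theta_{\gamma\xx}$.

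On torsion sheaves, the duality $\mathcal Ext^1(-,\OO)$ reverses the product \eqref{eq:product} and fixes every isomorphism class. So the $\bar\theta_{(0,k)}$ commute, and hence so do the $\bar\theta_\xx$ of any one slope. We may therefore define $\bar u_\xx\in\HH_X$ by solving \eqref{eq:theta}.

\begin{lemma}\label{lem:triangular}
Let $y=\sum c_\pp\bar\theta_\pp$ be a finite sum over ordered words, with $c_\pp\in\C$.
\begin{enumerate}
\item If $y=0$, then all $c_\pp$ vanish.
\item If every sheaf occurring in $y$ has polygon strictly contained in a given polygon $Z$, then so does every $\pp$ with $c_\pp\neq0$.
\item If $y$ is a $\Z[\nu^{\pm1}]$-combination of sheaves, then all $c_\pp$ lie in $\Z[\nu^{\pm1}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each primitive $\pm\xx$, fix a stable sheaf of that class. Its iterated self-extensions form a category equivalent to that of finite length modules over a discrete valuation ring. Let $M_{k\xx}$ be the indecomposable object of length $k$, and let $M_\pp=\bigoplus_iM_{\xx_i}$.

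Expand $\bar\theta_\pp$ modulo sheaves with polygon strictly inside $Z(\pp)$. In products within one slope only the terms with $f=0$ remain. In products of different slopes only $\phi=0$ remains, by Lemma \ref{lem:cone}. Over a discrete valuation ring, the partition type of an extension dominates that of the direct sum, with equality only for the split extension.

Write $\pp'\prec\pp$ if $Z(\pp')\subsetneq Z(\pp)$, or if $\pp'\neq\pp$ have the same polygon and in each slope the partition of $\pp'$ dominates that of $\pp$. We have shown that the coefficient of $[M_{\pp'}]$ in $\bar\theta_\pp$ is a power of $\nu$ if $\pp'=\pp$, and otherwise vanishes unless $\pp'\prec\pp$. All these coefficients lie in $\Z[\nu^{\pm1}]$. Each assertion now follows by taking a maximal $\pp$ that violates it and looking at the coefficient of $[M_\pp]$ in $y$.
\end{proof}

\section{All relations}\label{sec:all}
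In this section we show that \eqref{R1}--\eqref{R3} generate all relations in the spherical Hall algebra, and we construct the form $\E_0$. We begin with the computational input.

\begin{proposition}\label{prop:special}
At every Frobenius point, $u_\xx\mapsto\bar u_\xx$ defines a homomorphism $\E\otimes_R\C\to\HH_X$.
\end{proposition}
\begin{proof}
We have checked \eqref{R1}. By symmetry, it suffices to check \eqref{R2} and \eqref{R3} for $\xx=(1,0)$ and $\yy=(0,1)$. Sections \ref{sec:perp} and \ref{sec:angled} do this.
\end{proof}

We will use Deuring's theorem \cite{Deu41}: for every prime $q$ and integer $a$ with $a^2\leq4q$, some elliptic curve over $\F_q$ has $q+1-a$ points. These pairs $(q,a)$ are Zariski dense in the plane, so Frobenius points are Zariski dense in $(\C^\times)^2$.

Let $V\subset\E$ be the $R$-span of the ordered monomials. Say that a pair $(\xx,\yy)$ is \emph{good} if $[u_\xx,u_\yy]\in V$. This does not depend on the order or the signs of the two vectors.

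\begin{lemma}\label{lem:good}
The ordered monomials in $\E$ are linearly independent. Moreover:
\begin{enumerate}
\item If $(\xx,\yy)$ is good, then $[u_\xx,u_\yy]$ is a combination of monomials with polygon strictly contained in $Z(\xx,\yy)$.
\item Let $\pp$ be any word. If all pairs with polygon contained in $Z(\pp)$ are good, then $u_\pp\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Independence follows from Lemma \ref{lem:triangular}(1) and density. For (1), we may assume that $\xx$ and $\yy$ are not parallel. The terms with $\phi=0$ cancel in $[\bar u_\xx,\bar u_\yy]$, since $h$ is symmetric. By Lemma \ref{lem:cone}, all remaining sheaves have polygon strictly contained in $Z(\xx,\yy)$. Now apply Lemma \ref{lem:triangular}(2) and density.

By (1), exchanging two adjacent letters of the word in (2) changes $u_\pp$ by monomials with strictly smaller polygon. Only finitely many lattice polygons lie in $Z(\pp)$, so (2) follows by induction.
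\end{proof}

Splitting $\xx$ as $\va+\vb$ enlarges the parallelogram $Z(\xx,\yy)$ to a hexagon. The next lemma controls the other parallelograms in that hexagon.

\begin{lemma}\label{lem:hexagon}
Let $\va,\vb$ be primitive and $\xx=\va+\vb$. Put
\[
k=d(\va,\vb),\quad n_1=d(\va,\yy),\quad n_2=d(\vb,\yy),\quad n=n_1+n_2,
\]
and assume that $0<k\leq d(\yy)\leq\min(n_1,n_2)$. Suppose that $Z(\xx',\yy')\subset Z(\va,\vb,\yy)$ and $Z(\xx',\yy')\neq Z(\xx,\yy)$. Then $|d(\xx',\yy')|\leq n$. If equality holds, then $\min(n_1,n_2)=k$ and one of $\xx',\yy'$ is primitive.
\end{lemma}
\begin{proof}
The vertices of the hexagon are, in cyclic order,
\[
V_1=\va+\vb+\yy,\qquad V_2=-\va+\vb+\yy,\qquad V_3=-\va-\vb+\yy
\]
and their negatives. They are congruent to one another modulo $2$, and
\[
d(V_1,V_3)=2n,\qquad d(V_1,V_2)=2(n_1+k),\qquad d(V_2,V_3)=2(n_2+k).
\]
These numbers are at most $2n$. The points $P=\xx'+\yy'$ and $Q=\yy'-\xx'$ lie in the hexagon, so bilinearity gives $2|d(\xx',\yy')|=|d(P,Q)|\leq2n$.

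Suppose that equality holds, and consider the smallest faces containing $P$ and $Q$. Every vertex of the first has determinant $\pm2n$ with every vertex of the second. In particular the two faces share no vertex, even up to sign. If neither contains $\pm V_2$, then $P,Q$ are $\pm V_1,\pm V_3$ in some order, which is the excluded case. So one of them contains $\pm V_2$, and $\min(n_1,n_2)=k$.

If $P$ and $Q$ are both vertices, then one of $(P\pm Q)/2$ is $\pm\va$ or $\pm\vb$, and we are done. Otherwise one of them, say $Q$, is a vertex, and $P$ is interior to an edge. Since $P\equiv Q$ modulo $2$ and $\va,\vb$ are primitive, this edge is parallel to $\yy$. After changing signs, $P\in\xx+\mathbb R\yy$ and $Q=V_2$. This forces $n_1=n_2=k$, and hence $d(\yy)=k$. The vector $(P+Q)/2\in\vb+\mathbb R\yy$ then has determinant $1$ with $\yy/k$, so it is primitive.
\end{proof}

\begin{proposition}\label{prop:allgood}
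Every pair is good.
\end{proposition}
\begin{proof}
Suppose not. Choose a bad pair with $n=|d(\xx,\yy)|$ minimal, and among these with $k=\min(d(\xx),d(\yy))$ minimal. By \eqref{R1} we have $n>0$. We may write $\xx=k\xx_0$ and $\yy=l\yy_0$, with $\xx_0,\yy_0$ primitive, $k\leq l$, and $m=d(\xx_0,\yy_0)>0$. The case $k=m=1$ is excluded by \eqref{R2}.

\smallskip\noindent\emph{Step 1: splitting $\xx$.}
Choose $\va$ with $d(\va,\xx_0)=1$. After adding a multiple of $\xx_0$, we may assume that $r=d(\va,\yy_0)$ satisfies $1\leq r\leq m$. Then $\yy_0=r\xx_0-m\va$, so $r$ and $m$ are coprime, and therefore $r<km$. Put $\vb=\xx-\va$. Both $\va$ and $\vb$ are primitive, and
\[
d(\va,\vb)=k,\qquad n_1=lr,\qquad n_2=l(km-r).
\]
The hypotheses of Lemma \ref{lem:hexagon} hold.

We claim that $\min(n_1,n_2)>1$. Otherwise $k=l=1$, and either $r=1$ and $\yy=\xx+m(-\va)$, or $r=m-1$ and $-\xx=\yy+m(-\vb)$. In both cases \eqref{R3} computes $[u_\xx,u_\yy]$. The products in its sum involve pairs of determinant $n-2j<n$, so they lie in $V$, as do all its other terms. This contradicts the choice of $(\xx,\yy)$.

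In particular, $\min(n_1,n_2)=k$ can only happen when $k\geq2$. Lemma \ref{lem:hexagon} and minimality now give
\begin{equation}\label{eq:others}
Z(\xx',\yy')\subset Z(\va,\vb,\yy),\ \ Z(\xx',\yy')\neq Z(\xx,\yy)\ \Longrightarrow\ (\xx',\yy')\text{ is good}.
\end{equation}

\smallskip\noindent\emph{Step 2: expanding the commutator.}
We have $d(\vb,-\xx_0)=1$ and $\vb-k\xx_0=-\va$, so \eqref{R3} computes $[u_\vb,u_\va]$. The generator $u_\xx$ occurs in this relation only through the linear term of $w_\xx$, whose coefficient is a unit. Every monomial in the relation has polygon contained in $Z(\va,\vb)$, which is the convex hull of $\pm\xx$ and $\pm(\vb-\va)$. For instance, the $j$-th product has vertices $\pm(\vb-\va)$ and $\pm(k-2j)\xx_0$.

Thus $u_\xx$ is a combination of monomials $u_\pp$ with $Z(\pp)\subset Z(\va,\vb)$ and with no letter $\pm\xx$. On $Z(\va,\vb)$, the function $d(-,\yy)$ attains its maximum $n$ only at $\xx$. So each letter $\vc$ of such a word has $|d(\vc,\yy)|<n$, and $(\vc,\yy)$ is good. By the Leibniz rule and Lemma \ref{lem:good}(1), $[u_\xx,u_\yy]$ is a combination of monomials with polygons $Z'+Z''$, where for some $\vc$ with $d(\vc,\yy)>0$ we have
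\[
Z'\subsetneq Z(\vc,\yy),\qquad Z''+Z(\vc)\subset Z(\va,\vb).
\]

\smallskip\noindent\emph{Step 3: these monomials lie in $V$.}
Clearly $Z'+Z''\subset Z(\va,\vb,\yy)$. Suppose that $Z'+Z''$ contains both points $\xx\pm\yy$. For either sign, write
\[
\xx\pm\yy=(\lambda\vc+\mu\yy)+\mathbf z,\qquad \lambda\vc+\mu\yy\in Z',\quad \mathbf z\in Z'',\quad|\lambda|,|\mu|\leq1.
\]
The point $\mathbf z+\lambda\vc$ of $Z(\va,\vb)$ has determinant $n$ with $\yy$. So it equals $\xx$, and $\mu=\pm1$. Since $\mathbf z+\vc$ also lies in $Z(\va,\vb)$, we must have $\lambda=1$. Hence $Z'$ contains both $\vc\pm\yy$. Being convex and centrally symmetric, it equals $Z(\vc,\yy)$, which is false.

Therefore $Z'+Z''$ does not contain $Z(\xx,\yy)$. By \eqref{eq:others} and Lemma \ref{lem:good}(2), every monomial from Step 2 lies in $V$. So $(\xx,\yy)$ is good, a contradiction.
\end{proof}

\begin{theorem}\label{thm:pbw}
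The ordered monomials $u_\pp$ form an $R$-basis of $\E$, and so do the ordered monomials $w_\pp$. At every Frobenius point, $\E\otimes_R\C$ maps isomorphically onto the spherical Hall algebra.
\end{theorem}
\begin{proof}
The first statement follows from Lemma \ref{lem:good} and Proposition \ref{prop:allgood}. The map of Proposition \ref{prop:special} has the spherical subalgebra as its image. It sends $w_\pp$ to a nonzero multiple of $\bar\theta_\pp$, so it is injective by Lemma \ref{lem:triangular}.
\end{proof}

The reordering above divides by units of $R$. An arithmetic argument shows that these denominators disappear in the basis $w_\pp$.

\begin{theorem}\label{thm:integral}
The $R_0$-span $\E_0$ of the ordered monomials $w_\pp$ is a subalgebra of $\E$.
\end{theorem}
\begin{proof}
Let $c\in R$ be a structure constant in the basis $w_\pp$. The corresponding structure constant for the $\theta_\pp$ is $c'=\epsilon^ec$ for some $e\in\Z$. By Lemma \ref{lem:triangular}(3), the value of $c'$ at each Frobenius point lies in $\Z[\nu^{\pm1}]$.

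Suppose that $c\notin R_0$. The elements inverted in $R$ are coprime to $\epsilon$, so $c'\notin R_0$. We can then write $c'=P/Q$ with $P,Q\in\Z[s,t]$, and find nonzero algebraic numbers $s_0,t_0$ with $Q(s_0,t_0)=0\neq P(s_0,t_0)$. Choose a prime $\ell$ that splits completely in $\Q(s_0,t_0)$ and at which $s_0$, $t_0$ and $P(s_0,t_0)$ are units. Fix a place of $\overline\Q$ above $\ell$. The reductions of $s_0,t_0$ lie in $\F_\ell^\times$.

By Dirichlet's theorem there is a prime $q>\ell^2$ with $q\equiv s_0^2t_0^{-2}$. Choose $0\leq a<\ell$ with $a\equiv s_0^2+t_0^{-2}$, and a curve over $\F_q$ with $q+1-a$ points. The roots of $z^2-az+q$ reduce to $s_0^2$ and $t_0^{-2}$. Ordering them and choosing square roots suitably gives a Frobenius point $(s,t)\equiv(s_0,t_0)$. At this point $c'$ is integral at our place, $Q$ reduces to zero, and $P$ is a unit. This contradicts $P=c'Q$.
\end{proof}

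\section{Perpendicular relations}\label{sec:perp}
In this section we verify \eqref{R2} in $\HH_X$. Write
\[
E_a=\bar\theta_{(1,a)}=\epsilon\bar u_{(1,a)}=\nu^{-1}\sum_{L\in\mathrm{Pic}^a(X)}[L],\qquad\Theta(z)=\sum_{k\geq0}\bar\theta_{(0,k)}z^k.
\]
The zeta function of $X$, a sum over effective divisors, is
\[
\zeta(z)=\sum_\Delta z^{\deg\Delta}=\frac{(1-q_1z)(1-q_2z)}{(1-z)(1-qz)}.
\]
We have $q_3=1/q$, $\kappa=N(q-1)/q$ and $\kappa_k=\sum_i(q_i^{-k}-q_i^k)$. It follows that
\begin{equation}\label{eq:Phi}
\Phi(z)=\sum_j\Phi_jz^j:=\frac{\zeta(z)}{\zeta(z/q)}=\exp\Big(\sum_{k\geq1}\frac{\kappa_k}kz^k\Big)=1+\kappa\frac{z(1+z)}{g(z)}.
\end{equation}

\begin{proposition}
We have $[E_a,\bar u_{(0,k)}]=\{k\}(E_{a+k}-E_{a-k})$.
\end{proposition}
\begin{proof}
Let $L$ be a line bundle. The groups $\Ext^1(L,\OO_\Delta)$ and $\Hom(\OO_\Delta,L)$ vanish, while $\Hom(L,\OO_\Delta)$ and $\Ext^1(\OO_\Delta,L)$ are free of rank one over $H^0(\OO_\Delta)$. Sorting their elements by annihilator gives
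\begin{align*}
[L][\OO_\Delta]&=\nu^{-\deg\Delta}\sum_{0\leq\Delta'\leq\Delta}|\Aut\OO_{\Delta'}|\,[L(-\Delta')\oplus\OO_{\Delta-\Delta'}],\\
[\OO_\Delta][L]&=\nu^{-\deg\Delta}\sum_{0\leq\Delta'\leq\Delta}|\Aut\OO_{\Delta'}|\,[L(\Delta')\oplus\OO_{\Delta-\Delta'}].
\end{align*}
The multiplicities in either sum add up to $q^{\deg\Delta}$, which shows that
\[
\sum_{\Delta'}|\Aut\OO_{\Delta'}|(z/q)^{\deg\Delta'}=\Phi(z).
\]

Put $G_a=\nu^{-1}\sum_{L,\Delta}[L\oplus\OO_\Delta](z/q)^{\deg\Delta}$, with $L$ of degree $a$. Regard $E=(E_a)$ and $G=(G_a)$ as sequences, and let $\tau$ be the shift $(\tau E)_a=E_{a+1}$. The two formulas become
\[
E\,\Theta(z)=\Phi(z\tau^{-1})G,\qquad\Theta(z)E=\Phi(z\tau)G.
\]
Hence $\Theta(z)E\,\Theta(z)^{-1}=\Phi(z\tau)\Phi(z\tau^{-1})^{-1}E$. Conjugation commutes with $\tau$, so we may take logarithms of the operators on both sides. By \eqref{eq:theta} and \eqref{eq:Phi}, this gives
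\[
\epsilon_k[\bar u_{(0,k)},E_a]=\kappa_k(E_{a+k}-E_{a-k}).
\]
The result follows from $\kappa_k=-\{k\}\epsilon_k$.
\end{proof}

\section{Angled relations}\label{sec:angled}
In this section we verify \eqref{R3} in $\HH_X$. Fix $n\geq1$, and put $S_j=E_jE_{n-j}-\kappa\bar\theta_{(0,n-2j)}$ for $0\leq j\leq n/2$. After multiplying by $\epsilon^2$ and using $\kappa=-\{1\}\epsilon$, the relation to be proved is
\begin{equation}\label{eq:angled}
E_nE_0=S_0+\kappa\sum_{1\leq j\leq n/2}\beta_{n,j}S_j+\kappa\alpha_n\bar\theta_{(2,n)}.
\end{equation}
We first write both sides in terms of bundles of rank two and degree $n$, and then compare coefficients.

\subsection{Products of line bundles}
For such a bundle $M$, let $b_i(M)$ be the number of its line subbundles of degree $i$. Riedtmann's formula (see \cite[\S2.2]{LRW}) says that the number of classes in $\Ext^1(A,B)$ with middle term $M$ is $|\Hom(A,B)||\Aut A||\Aut B|/|\Aut M|$ times the number of subsheaves of $M$ isomorphic to $B$ with quotient $A$. Thus
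\begin{equation}\label{eq:EnE0}
E_nE_0=\nu^{-n-2}(q-1)^2\sum_M\frac{b_0(M)}{|\Aut M|}[M].
\end{equation}

For $j<n/2$, no extensions contribute to $E_jE_{n-j}$. Each effective divisor of degree $n-2j$ is the zero divisor of $N(q-1)$ of the maps involved, so the nonzero maps contribute $\kappa\bar\theta_{(0,n-2j)}$. Therefore
\begin{equation}\label{eq:Sj}
S_j=\nu^{2j-n-2}\sum_{\deg L=j,\ \deg L'=n-j}[L\oplus L'].
\end{equation}
If $n=2m$, the terms of $E_m^2$ with $f\neq0$ have $M_\phi=0$ and contribute $\kappa$. Riedtmann's formula applied to the remaining terms gives
\begin{equation}\label{eq:Sm}
S_m=q^{-1}(q-1)^2\sum_{M\text{ semistable}}\frac{b_m(M)}{|\Aut M|}[M].
\end{equation}

\subsection{Counting subbundles}
Every invertible subsheaf of $M$ is uniquely of the form $L(-\Delta)$ with $L$ a subbundle. So if lowering the degree by one carries the weight $z/q$, the generating series of subbundles is that of invertible subsheaves multiplied by
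\begin{equation}\label{eq:zetainv}
\frac1{\zeta(z/q)}=\frac{(1-z/q)(1-z)(1-qz)}{g(z)}=1-\frac Nq\cdot\frac{z(1-qz)}{g(z)}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:angled}]
We split the sum \eqref{eq:EnE0} according to the type of $M$.

\smallskip\noindent\emph{Case 1: $M$ is unstable.}
Then $M=L\oplus L'$ with $\deg L=j<n/2$, and $|\Aut M|=(q-1)^2q^{n-2j}$. The only subbundle contained in $L'$ is $L'$ itself, which has positive degree. The invertible subsheaves not contained in $L'$ are the graphs of maps $L(-\Delta)\to L'$, and there are $q^{n-2j+\deg\Delta}$ of these for each $\Delta$. Their series, starting in degree $j$, is $q^{n-2j}\zeta(z)$. Hence $b_0(M)=q^{n-j}\Phi_j$, which is zero for $j<0$. By \eqref{eq:Sj}, the unstable bundles contribute $\sum_{0\leq j<n/2}\Phi_jS_j$. By \eqref{eq:Phi}, we have $\Phi_0=1$ and $\Phi_j=\kappa\beta_{n,j}$ for $0<j<n/2$.

\smallskip\noindent\emph{Case 2: $M$ is semistable and $n=2m+1$.}
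Then $M$ is stable and $|\Aut M|=q-1$. For $i\geq0$ it has $N(q^{2i+1}-1)/(q-1)$ invertible subsheaves of degree $m-i$, and it has none of larger degree. So
\[
\sum_{i\geq0}b_{m-i}(M)(z/q)^i=\frac{N(1+z)}{(1-z/q)(1-qz)\zeta(z/q)}=N\frac{1-z^2}{g(z)}.
\]
Thus $b_0(M)=q^mN\alpha_n$. These bundles add up to $\nu\bar\theta_{(2,n)}$, so they contribute $\kappa\alpha_n\bar\theta_{(2,n)}$.

\smallskip\noindent\emph{Case 3: $M$ is semistable and $n=2m$.}
Put $b=b_m(M)$. For $i\geq1$ there are $N(q^{2i}-1)/(q-1)$ invertible subsheaves of degree $m-i$. Using both forms of \eqref{eq:zetainv}, we find
\begin{align*}
\sum_{i\geq0}b_{m-i}(M)(z/q)^i&=\frac1{\zeta(z/q)}\Big(b+\frac{N(1+q^{-1})z}{(1-z/q)(1-qz)}\Big)\\
&=b+\frac{Nz}{q\,g(z)}\big((q+1-b)(1-z)+b(q-1)z\big).
\end{align*}
Therefore
\begin{equation}\label{eq:b0}
b_0(M)=q^{m-1}N\big((q+1-b)\alpha_n+b(q-1)\beta_{n,m}\big).
\end{equation}
Under the equivalence with torsion sheaves, $M$ corresponds to one of the following, where $P\neq P'$ are rational points and $P''$ is a point of degree two.
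\[
\begin{array}{c|cccc}
&\OO_{P''}&\OO_{2P}&\OO_{P+P'}&\OO_P\oplus\OO_P\\ \hline
b&0&1&2&q+1\\
|\Aut M|&q^2-1&q(q-1)&(q-1)^2&|GL_2(\F_q)|
\end{array}
\]
So $(q+1-b)/|\Aut M|$ equals $1/(q-1)$ if $M$ is cyclic, and is zero otherwise. The first term of \eqref{eq:b0} therefore contributes $\kappa\alpha_n\bar\theta_{(2,n)}$ to \eqref{eq:EnE0}. By \eqref{eq:Sm}, the second contributes $\kappa\beta_{n,m}S_m$.

\smallskip
Adding Case 1 to Case 2 or Case 3 gives \eqref{eq:angled}.
\end{proof}

\section{The skein algebra}\label{sec:skein}
We now identify the specialization $t=s$ with the skein algebra. We work first over $F=\Q(s,v)$, and then over arbitrary rings.

\subsection{Setting $t=s$}
Consider the quantum torus over $F$, with basis $e_\xx$ and product $e_\xx e_\yy=s^{d(\xx,\yy)}e_{\xx+\yy}$. The elements $\ell_\xx=e_\xx+e_{-\xx}$ with $\xx\neq0$ satisfy \eqref{eq:mps}, and so span a Lie algebra $\mathcal L$. Put $c_k=0$ for odd $k$ and $c_k=-1/(1+s^k)$ for even $k$.

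\begin{proposition}\label{prop:ts}
At $t=s$, the assignment $u_\xx\mapsto\ell_\xx+c_{d(\xx)}$ defines an isomorphism $\E\otimes_RF\to U(\mathcal L)$. It sends $w_\xx$ to $[d(\xx)](\ell_\xx+c_{d(\xx)})$.
\end{proposition}
\begin{proof}
At $t=s$ we have $\epsilon=0$ and $\epsilon_k/\epsilon=k[k]$. So $\theta_\xx=0$ and $w_\xx=[d(\xx)]u_\xx$ for $\xx\neq0$. Also $\eta_i=[i+1][i+2]/[2]$ for $i\geq-2$, which gives $\alpha_n=[n]$ for odd $n$ and $\alpha_n=[n]/[2]$ for even $n$.

The only term of the sum in \eqref{R3} that can survive is the one containing $\theta_0$. It occurs when $n=2m$, and it contributes
\[
\{1\}^2\eta_{m-2}=\{m\}\{m-1\}/[2]=\{n\}(c_n-c_2).
\]
Since $d(2\xx+n\yy)=\gcd(2,n)$, the relations \eqref{R1}--\eqref{R3} become instances of \eqref{eq:mps} for the elements $u_\xx-c_{d(\xx)}$. So the homomorphism exists. It takes a basis to a basis, by Theorem \ref{thm:pbw} and the Poincar\'e--Birkhoff--Witt theorem.
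\end{proof}

\subsection{Acting on the solid torus}
Since the $D_\xx$ satisfy \eqref{eq:mps}, there is a homomorphism $U(\mathcal L)\to\sd$ with $\ell_\xx\mapsto D_\xx$. We prove that it is injective using the action of $\sd$ on the skein $\cc$ of the solid torus over $F$. We follow the conventions of \cite[\S5]{MPS} and use three known facts.
\begin{itemize}
\item The closures $Q_\lambda$ of minimal idempotents, indexed by partitions, form a basis of $\cc$. They are eigenvectors of the meridian $D_{(1,0)}$, with distinct eigenvalues \cite{ZL02}; the eigenvalues are recalled in \cite[\S5.1]{MPS}.
\item The core $D_{(0,1)}$ sends $Q_\lambda$ to the sum of the $Q_\mu$, where $\mu$ is obtained by adding or removing one cell \cite[\S5]{BB01}.
\item The full twist $T$ multiplies $Q_\lambda$ by the product of $v^{-1}s^{2c}$ over the contents $c$ of its cells \cite[Prop.\ 6.1]{BB01}.
\end{itemize}
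Hence $D_{(k,1)}=T^kD_{(0,1)}T^{-k}$ adds a cell of content $c$ with coefficient $(v^{-1}s^{2c})^k$, and removes one with the inverse coefficient.

We compare this with the standard fermionic Fock representation \cite{KR87}. The quantum torus acts on the space with basis $|p\rangle$, for odd integers $p$, by
\[
e_{(k,n)}|p\rangle=(v^{-1}s^{p+n})^k\,|p+2n\rangle.
\]
Identify $Q_\lambda$ with the semi-infinite wedge $|p_1\rangle\wedge|p_2\rangle\wedge\cdots$, where $p_i=2(\lambda_i-i)+1$. Let $\hat e_\xx$ act on wedges by the Leibniz rule, with the value on the empty partition subtracted when $e_\xx$ is diagonal. The map $e_\xx\mapsto\hat e_\xx$ respects commutators modulo scalar operators.

\begin{lemma}\label{lem:fock}
For each $\xx\neq0$, the operator $D_\xx-\hat e_\xx-\hat e_{-\xx}$ on $\cc$ is a scalar.
\end{lemma}
\begin{proof}
We are comparing two Lie algebra maps $\mathcal L\to\mathrm{End}(\cc)/F$. For $\xx=(k,1)$ the difference is zero, by the formulas above. For $\xx=(k,0)$ the difference is diagonal, since $D_{(k,0)}$ commutes with $D_{(1,0)}$. By \eqref{eq:mps}, its commutator with $D_{(0,1)}$ is a scalar. This commutator has zero diagonal, so it vanishes. The difference thus has the same eigenvalue on partitions that differ by a cell, and is a scalar.

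It remains to note that the $\ell_{(k,0)}$ and $\ell_{(k,1)}$ generate $\mathcal L$. For $n\geq2$, choose $j$ with $jn\neq k$, and use induction on $n$ in the identity
\[
[\ell_{(j,1)},\ell_{(k-j,n-1)}]=\{jn-k\}(\ell_{(k,n)}-\ell_{(k-2j,n-2)}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:faithful}
The ordered monomials $D_\pp$ act on $\cc$ by linearly independent operators.
\end{proposition}
\begin{proof}
Take a nontrivial finite combination $y$ of them. Let $\pp=(\xx_1,\dots,\xx_m)$ be a longest word occurring in $y$, and write $\xx_i=(k_i,n_i)$. Consider partitions $\lambda$ with $m$ rows, for which $\lambda_m$ and all differences between rows are sufficiently large in terms of $y$. Put $\mu_i=\lambda_i+n_i$.

Expand $yQ_\lambda$ using Lemma \ref{lem:fock}. Each factor $D_\yy$ acts either by $e_{\pm\yy}$ on one of the first $m$ wedge factors, or on the remaining tail; we include the scalars in the second option. The first $m$ factors never meet one another or the tail, and the contribution of the tail does not depend on $\lambda$. The operators applied to the $i$-th factor multiply to a power of $s$ times a single $e_{\mathbf z_i}$. So the coefficient of $Q_\mu$ is a fixed Laurent polynomial evaluated at $\chi_i=v^{-1}s^{p_i+n_i}$.

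The monomial $\prod_i\chi_i^{k_i}$ arises only when $\mathbf z_i=\xx_i$ for all $i$. As each $\xx_i$ is nonzero and no word is longer than $m$, each of the $m$ factors must then be acted on exactly once. Only $D_\pp$ contributes, and it does so with a positive integer multiplicity. The Laurent polynomial is therefore nonzero. The allowed values of $(\chi_1,\dots,\chi_m)$ are Zariski dense, so $y$ acts nontrivially.
\end{proof}

\subsection{Arbitrary coefficients}
The universal coefficient ring is
\[
\Lambda=\Z[s^{\pm1},v^{\pm1},\delta]/\big(\{1\}(\delta-1)+v-v^{-1}\big),
\]
and $\sd_K=\sd_\Lambda\otimes_\Lambda K$. The defining polynomial is linear in $\delta$ with coprime coefficients, so $\Lambda$ is a domain with fraction field $F$.

Let $A_k$ be the closure of the braid $\sigma_1\cdots\sigma_{k-1}$ in the annulus. For each primitive $\pm\xx$, fix an orientation-preserving embedding of the annulus along that slope, and let $A_{k\xx}\in\sd_\Lambda$ be the image of $A_k$.

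Recall that $D_{k\xx}$ is the image of an element $D_k\in\cc$. By \cite[Def.\ 2.9 and Cor.\ 2.13]{MPS}, $[k]D_k$ differs by a scalar from the closure of an element of the BMW algebra of the form
\begin{equation}\label{eq:Pk}
\sum_{i=0}^{k-1}\sigma_1\cdots\sigma_i\sigma_{i+1}^{-1}\cdots\sigma_{k-1}^{-1}+(\text{an element of the cap-cup ideal}).
\end{equation}
For $k=2$, the computation in \cite[\S2.5]{MPS} gives
\begin{equation}\label{eq:D2}
[2]D_2=\widehat{\sigma_1}+\widehat{\sigma_1^{-1}}-(v+v^{-1})-[2],
\end{equation}
where a hat denotes closure.

\begin{theorem}\label{thm:skein}
For every $K$, the ordered monomials $A_\pp$ are a basis of $\sd_K$. The elements $Y_\xx=[d(\xx)]D_\xx$ lie in $\sd_\Lambda$. If $K$ is a $\Q$-algebra, they give the presentation of Theorem \ref{thm:rings}, and
\[
w_\xx\mapsto Y_\xx+[d(\xx)]c_{d(\xx)}
\]
defines an isomorphism $\E_0\otimes_{R_0}K\to\sd_K$, where $t=s$.
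\end{theorem}
\begin{proof}
Change the negative crossings in \eqref{eq:Pk} by the skein relation. Each correction term is either a split braid or an element of the cap-cup ideal. The closure of a split braid is a product of closures on fewer strands. The closure of a tangle with a cap-cup meets some radial arc in $k-2$ points. So Lemma \ref{lem:annulus} gives, for primitive $\xx$,
\begin{equation}\label{eq:YA}
Y_{k\xx}=kA_{k\xx}+\big(\text{a polynomial over $F$ in }A_\xx,\dots,A_{(k-1)\xx}\big).
\end{equation}
In each slope this is an invertible triangular change of variables over $F$. By Proposition \ref{prop:faithful}, the ordered $A_\pp$ are thus independent in $\sd$. They span $\sd_\Lambda$ by Proposition \ref{prop:span}. So they are a $\Lambda$-basis, and $\sd_\Lambda$ embeds in $\sd$. This proves the first claim, and also shows that $U(\mathcal L)\cong\sd$.

If $d(\xx)\leq2$, then $Y_\xx\in\sd_\Lambda$, by \eqref{eq:D2} and the fact that $D_1=A_1$. In general, \eqref{eq:mps} gives
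\[
Y_{(0,n)}=[n]D_{(2,n)}-\{1\}^{-1}[D_{(1,0)},D_{(1,n)}].
\]
The first term lies in $\sd_\Lambda$, because $[2]$ divides $[n]$ when $n$ is even. The second does too, because the two products in the commutator differ by crossing changes. By $SL_2(\Z)$ symmetry, all $Y_\xx$ lie in $\sd_\Lambda$.

It follows that the polynomial in \eqref{eq:YA} has coefficients in $\Lambda$. Hence the ordered $Y_\pp$ are a basis over $\Lambda\otimes\Q$, and so over every $\Q$-algebra $K$. The relations \eqref{eq:Y} are a rescaling of \eqref{eq:mps}, so they hold in $\sd_\Lambda$. Ordered monomials span the algebra that these relations present, by induction on length. That algebra is therefore $\sd_K$.

Finally, $[2m]c_{2m}=-s^{-m}[m]$ is a Laurent polynomial. So the isomorphism $\E\otimes_RF\cong\sd$ obtained from Proposition \ref{prop:ts} takes the ordered $w_\pp$ to a basis of $\sd_{\Lambda\otimes\Q}$. By Theorem \ref{thm:integral}, it restricts to an isomorphism $\E_0\otimes_{R_0}(\Lambda\otimes\Q)\cong\sd_{\Lambda\otimes\Q}$. Now change scalars to $K$.
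\end{proof}

\section{Appendix}
Here we prove the spanning statements used above. The arguments involve no division, so they apply over $\Lambda$.

\subsection{Turaev}
The following is the spanning part of Turaev's description of the skein of the solid torus \cite{Tur88}. We recall the argument in order to keep track of the coefficients.

\begin{lemma}\label{lem:annulus}
A diagram in the annulus that meets some radial arc in $n$ points is a $\Lambda$-combination of products $A_{k_1}\cdots A_{k_r}$ with $\sum k_i\leq n$.
\end{lemma}
\begin{proof}
Smoothings do not change the number of points on the arc. By induction on the number of crossings, we may therefore change crossings freely. First stack the components in separate layers. The standard diagram of $A_k$ is descending when it is traversed in the braid direction from a suitable point next to one boundary circle. Orient each component so that its winding number $k$ is nonnegative, and make it descending from its point closest to that circle.

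That point can be pulled to the boundary. The knot then consists of an arc of decreasing height and a vertical segment at the boundary, so its isotopy class is determined by the homotopy class of the arc. It is therefore a power of $v$ times $A_k$, or times $\delta$ if $k=0$. The winding numbers add up to at most $n$.
\end{proof}

\subsection{De Graaf and Schrijver}
We use the main theorem of \cite{dGS97}: a system of closed curves in general position on a surface can be made minimally crossing by isotopies and Reidemeister moves, none of which increases the number of crossings. In the resulting system, each curve has the least number of double points in its free homotopy class.

\begin{proposition}\label{prop:span}
The ordered monomials $A_\pp$ span $\sd_\Lambda$.
\end{proposition}
\begin{proof}
We use induction on the number of crossings, and work modulo diagrams with fewer crossings. A diagram then depends only on its projection. After choosing the crossings suitably, we see that it is unchanged by a third Reidemeister move of the projection, and that it vanishes if a move can remove crossings. So we may assume that the projection is minimally crossing. We may also stack the components in order of slope. Null-homotopic components are embedded and give factors of $\delta$. By Lemma \ref{lem:annulus}, it suffices to show that every other component lies in an annulus along its own slope.

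Consider a component of class $k\xx$, with $\xx$ primitive and $k\geq1$. By minimality it has at most $k-1$ double points. Its closed lift to the cylinder $\mathbb R^2/\Z\xx$ has winding number $k$. This lift has at least $k-1$ double points, because the oriented smoothing of $c$ double points leaves at most $c+1$ simple curves. So every double point lifts, and the image of the lift projects homeomorphically onto the image of the component.

It follows that every loop in a regular neighborhood of the component has class in $\Z\xx$. Each inessential boundary circle of this neighborhood bounds a complementary disk. Filling in these disks gives a connected proper subsurface of the torus with essential boundary, which is an annulus of slope $\xx$.
\end{proof}

\begin{thebibliography}{dGS97}
\bibitem[BB01]{BB01} A. Beliakova and C. Blanchet, \emph{Skein construction of idempotents in Birman--Murakami--Wenzl algebras}, Math. Ann. 321 (2001); arXiv:math/0006143.
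\bibitem[BS12]{BS12} I. Burban and O. Schiffmann, \emph{On the Hall algebra of an elliptic curve, I}, Duke Math. J. 161 (2012); arXiv:math/0505148.
\bibitem[CS20]{CS20} B. Cooper and P. Samuelson, \emph{The Hall algebras of surfaces I}, J. Inst. Math. Jussieu 19 (2020).
\bibitem[Deu41]{Deu41} M. Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Univ. Hamburg 14 (1941).
\bibitem[dGS97]{dGS97} M. de Graaf and A. Schrijver, \emph{Making curves minimally crossing by Reidemeister moves}, J. Combin. Theory Ser. B 70 (1997).
\bibitem[FG00]{FG00} C. Frohman and R. Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem[Hai21]{Hai21} F. Haiden, \emph{Legendrian skein algebras and Hall algebras}, Math. Ann. 381 (2021).
\bibitem[Kap97]{Kap97} M. Kapranov, \emph{Eisenstein series and quantum affine algebras}, J. Math. Sci. 84 (1997).
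\bibitem[KR87]{KR87} V. Kac and A. Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.
\bibitem[Lie02]{Lie02} J. Lieberum, \emph{Skein modules of links in cylinders over surfaces}, Int. J. Math. Math. Sci. 32 (2002).
\bibitem[LRW]{LRW} M. Lu, S. Ruan and W. Wang, \emph{$\imath$Hall algebra of the projective line and $q$-Onsager algebra}, Trans. Amer. Math. Soc. 376 (2023); arXiv:2010.00646.
\bibitem[MPS]{MPS} H. Morton, A. Pokorny and P. Samuelson, \emph{The Kauffman skein algebra of the torus}, arXiv:1909.11208.
\bibitem[MS17]{MS17} H. Morton and P. Samuelson, \emph{The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra}, Duke Math. J. 166 (2017).
\bibitem[Prz92]{Prz92} J. Przytycki, \emph{Skein module of links in a handlebody}, in Topology '90, de Gruyter, 1992.
\bibitem[SV11]{SV11} O. Schiffmann and E. Vasserot, \emph{The elliptic Hall algebra, Cherednik Hecke algebras and Macdonald polynomials}, Compos. Math. 147 (2011).
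\bibitem[Tur88]{Tur88} V. Turaev, \emph{The Conway and Kauffman modules of a solid torus}, Zap. Nauchn. Sem. LOMI 167 (1988).
\bibitem[XC13]{XC13} F. Xu and X. Chen, \emph{Hall algebras of odd periodic triangulated categories}, Algebr. Represent. Theory 16 (2013).
\bibitem[ZL02]{ZL02} J. K. Zhong and B. Lu, \emph{On the Kauffman skein modules}, Manuscripta Math. 109 (2002).
\end{thebibliography}
\end{document}
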